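\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\One}[1]{\mathbbm{1}\{#1\}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\hit}{\mathrm{hit}}

\title{The hat guessing number of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hat guessing game on a graph, each vertex receives one of $q$ colors and must guess it from the colors of its neighbors. The hat guessing number is the largest $q$ for which some strategy guarantees at least one correct guess. For the complete graph, a modular sum gives the exact answer. For the complete bipartite graph $K_{n,n}$, the order of growth has been an open problem, with a lower bound of $n^{1/2-o(1)}$ and an upper bound of $n+1$. In this work, we show that neither bound is tight: the hat guessing number of $K_{n,n}$ is $n\exp(-\Theta(\sqrt{\log n}))$. We view the game as two-fold cross-validation, and one step of the upper bound resembles the holdout argument that underlies training-conditional coverage in predictive inference.
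\end{abstract}

\section{Introduction}\label{sec:intro}

Hat guessing games measure how well a group of predictors can coordinate when none of them sees the value that it must predict. Specifically, suppose that a player sits at each vertex of a graph $G$, and that an adversary gives each player a color from $[q]=\{1,\dots,q\}$. All players then guess their own colors at once. Each guess is a deterministic function of the colors of the player's neighbors, and these functions are known to the adversary. The strategy is \emph{winning} if, for every coloring, at least one guess is correct. The \emph{hat guessing number} $\HG(G)$ is the largest $q$ for which a winning strategy exists.

For the complete bipartite graph $K_{n,n}$, a strategy is a pair of maps $f,g:[q]^n\to[q]^n$. If the left and right sides have colorings $x$ and $y$, then the left side guesses $f(y)$ and the right side guesses $g(x)$. The strategy is winning if
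\begin{equation}\label{eqn:win}
\text{for all $x,y\in[q]^n$ there is some $i\in[n]$ with $x_i=f(y)_i$ or $y_i=g(x)_i$.}
\end{equation}

The two sides see each other completely, which suggests that they might coordinate almost as well as a clique, whose hat guessing number equals its size. On the other hand, under a uniformly random coloring, the successes on one side are independent once we condition on the other side. The best bounds that we know of leave a polynomial gap:
\begin{equation}\label{eqn:known}
n^{1/2-o(1)}\le \HG(K_{n,n})\le n+1 .
\end{equation}
In particular, they do not determine the exponent of $n$, and they do not decide whether the growth is linear. In this paper we settle both questions, by proving that
\begin{equation}\label{eqn:main}
\HG(K_{n,n})=n\exp\big(-\Theta(\sqrt{\log n})\big).
\end{equation}
Logarithms are natural unless a base is shown.

\section{Background}

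In this section we describe the link with cross-validation, review earlier bounds, and state the one nonelementary result that we will use.

\subsection{Hat guessing and cross-validation}\label{sec:cv}

Let $G_{K,n}$ be the complete $K$-partite graph with parts of size $n$, so that $G_{2,n}=K_{n,n}$. If colors are read as labels and parts as folds, then a strategy on $G_{K,n}$ is a rule for making the held-out predictions of $K$-fold cross-validation. A related setting appears in the work of \citet{bian2022training} on predictive inference. They do not consider hat guessing, but they contrast two mechanisms that have analogues in it.

\paragraph{The clock}
Models that each omit one data point can coordinate through a modular sum of the data. \citet{bian2022training} use such a ``clock'' to show that jackknife+ and full conformal prediction have no distribution-free guarantee of training-conditional coverage. The same device is the classical strategy on a clique of $q$ players: player $e$ assumes that the colors sum to $e$ modulo $q$. We use it to pass from two folds to many.

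\paragraph{The holdout argument}
Large folds behave differently. A large i.i.d.\ holdout set represents a fresh test point up to an exponentially small failure probability, and this gives their positive result for CV+. One step of our upper bound resembles this argument. The adversary colors one side so as to defeat a large i.i.d.\ sample of possible behaviors of the other side, and then concludes that a fresh behavior can be defeated too. We need a concentration inequality that survives conditioning on a rare event (Lemma~\ref{lem:holdout}). Inequalities of this type are standard, and are familiar from parallel repetition \citep{raz1998parallel}.

\subsection{Earlier bounds}

The game on general graphs was introduced by \citet{butler2008hat}, who showed that $\HG(K_{n,n})=\Omega(\log\log n)$. \citet{gadouleau2015new} improved this to $\Omega(\log n)$ and proved the upper bound in~\eqref{eqn:known}. The lower bound in~\eqref{eqn:known} is due to \citet{alon2020hat}, who showed more generally that
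\begin{equation}\label{eqn:ABST}
\HG(G_{K,n})\ge n^{1-1/K-o(1)}\quad\text{for each fixed $K\ge 2$.}
\end{equation}
Their construction uses hash families so that, if one side is entirely wrong, the other side is left with a short list of candidates. This is a form of zero-error list decoding \citep{elias1988zero}, and we reuse it in Lemma~\ref{lem:hash}. See also \citet{he2022hat}, who prove that $\HG(K_{3,3})=3$, and \citet{alon2022hat} for random graphs.

\subsection{Spread distributions}

A random set $A$ is \emph{$\theta$-spread} if $\Prob\{S\subseteq A\}\le\theta^{|S|}$ for every fixed set $S$. A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. The following ``spread lemma'' is due to \citet{frankston2021thresholds}, building on \citet{alweiss2021improved}; see \citet{mossel2022second} for this formulation.

\begin{theorem}[Spread lemma]\label{thm:spread}
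There is an absolute constant $C$ with the following property. Let $n\geq 2$, and let $A$ be a $\theta$-spread random subset of a finite set $\Omega$ with $|A|\le n$. If $C\theta\log n\le p\le 1$, then with probability at least $0.9$, a $p$-random subset of $\Omega$ contains some set in the support of $A$.
\end{theorem}

\section{Theoretical results}

We now state our results, which are proved in Section~\ref{sec:proofs}. First, two folds can coordinate far better than~\eqref{eqn:known} indicates.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$,
\[\HG(K_{n,n})\ge n\exp\big(-4\sqrt{\log n}\big).\]
\end{theorem}

\noindent In other words, the correct exponent of $n$ is $1$. Next, a loss of this form is unavoidable.

\begin{theorem}\label{thm:upper}
For all sufficiently large $n$,
\[\HG(K_{n,n})\le n\exp\big(-\tfrac1{60}\sqrt{\log n}\big).\]
\end{theorem}

\noindent Thus $\HG(K_{n,n})$ is eventually smaller than $n/(\log n)^c$ for every constant $c$. Together the two theorems give~\eqref{eqn:main}. We have not optimized the constants.

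Finally, the clock extends the lower bound to any number of folds.

\begin{theorem}\label{thm:folds}
For all sufficiently large $n$ and every $K\ge2$,
\[\lfloor K/2\rfloor\, n\exp\big(-4\sqrt{\log n}\big)\le \HG(G_{K,n})\le Kn .\]
\end{theorem}

\noindent This improves the exponent in~\eqref{eqn:ABST} to the optimal value $1$ for every fixed $K$, and it also allows $K$ to grow with $n$.

\section{Proofs}\label{sec:proofs}

We first explain where $\sqrt{\log n}$ comes from. Write $n=kq$. One side can convey about $k$ colors to the other, up to a list of about $q$ candidates, and the other side must then be correct somewhere on every candidate. If the conveyed colors are read adaptively, in rounds, then each round lets the players shrink the list by a power of $k$. However, each round must read a constant factor more colors than the previous one, so there are only about $\log k$ rounds. The players therefore win when $k^{\Theta(\log k)}$ exceeds $q$. The upper bound shows that every strategy reduces to a list problem of this kind, and that $O(\log k)$ rounds always suffice to describe it.

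Throughout, we use the fact that the players can still win if colors are removed or players are added.

\subsection{Proofs for the lower bounds}

For large $q$, set
\[L=\lceil 2q\log q\rceil,\qquad d=\big\lceil\sqrt{\log_2L}\big\rceil,\qquad \kappa=2^d ,\]
so that $q\le L\le\kappa^d\le 4^dL$. Define $s_0=0$ and, for $i\in[d]$,
\[b_i=\left\lceil\frac{ds_{i-1}+(d+3)\kappa}{d+1-i}\right\rceil,\qquad s_i=s_{i-1}+b_i .\]
Since $d\ge3$, we have $b_i\le\frac{d}{d+1-i}(s_{i-1}+3\kappa)$, and therefore
\begin{equation}\label{eqn:sd}
s_d+3\kappa\le3\kappa\prod_{i=1}^d\Big(1+\frac{d}{d+1-i}\Big)=3\kappa\binom{2d}{d}\le 3\cdot 8^d .
\end{equation}
We need one lemma for each side of the graph.

\begin{lemma}\label{lem:hash}
If $n\ge s_dL$, there are maps $h_1,\dots,h_n:[q]^{s_d}\to[q]$ such that, for every $y\in[q]^n$, the list
\[\Lambda(y)=\{w\in[q]^{s_d}: h_j(w)\ne y_j\text{ for all $j\in[n]$}\}\]
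has fewer than $L$ elements.
\end{lemma}

\begin{lemma}\label{lem:blocks}
Let $i\in[d]$, and let $V_i$ be a set of size $\kappa^{d+2}$. We can assign to each word $v\in[q]^{s_{i-1}}$ a sequence $Q_v\in V_i^{b_i}$ so that, for every $t\le\kappa^i$, the sequences of any $t$ distinct words together contain at least $\kappa t$ distinct elements.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show that the players win whenever $n\ge d\,16^dL$. This suffices, since
\[d\,16^dL=q\exp\Big(\big(4\sqrt{\log2}+o(1)\big)\sqrt{\log q}\Big),\]
which is at most $n$ when $q=\lceil n\exp(-4\sqrt{\log n})\rceil$ and $n$ is large.

As $\kappa^{d+2}\le16^dL$, we can choose disjoint sets $V_1,\dots,V_d$ of left players and apply Lemma~\ref{lem:blocks} to each. By~\eqref{eqn:sd}, Lemma~\ref{lem:hash} applies as well.

\emph{The right side.} Given $x$, define words $v_i\in[q]^{s_i}$ as follows. The word $v_0$ is empty, and $v_i$ is $v_{i-1}$ followed by the colors that $x$ gives to the players in the sequence $Q_{v_{i-1}}$. Right player $j$ guesses $h_j(v_d)$.

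\emph{The left side.} All left players know $\Lambda(y)$. Define the \emph{weight} of a word to be the number of elements of $\Lambda(y)$ that have it as a prefix. For $i\in[d]$, call $v\in[q]^{s_{i-1}}$ \emph{heavy} if its weight is at least $\kappa^{d-i}$. There are fewer than $\kappa^i$ such words. By Lemma~\ref{lem:blocks} and Hall's theorem, we can give each heavy $v$ a set of $\kappa$ players from $Q_v$, with no player used twice. Match these players to the $\kappa$ extensions of $v$ in $[q]^{s_i}$ that have the largest weights. Each such player guesses the color that its extension records at that player's first position in $Q_v$. All choices are made by a fixed rule from $\Lambda(y)$, and the remaining players guess arbitrarily.

Suppose that every guess is wrong. Then $v_d\in\Lambda(y)$. We claim that $v_i$ has weight less than $\kappa^{d-i}$ for each $i$. This holds for $i=0$. Assume that it holds for $i-1$. If $v_{i-1}$ is not heavy, the claim for $i$ is immediate. If $v_{i-1}$ is heavy, then $v_i$ is not one of its $\kappa$ chosen extensions, since otherwise the matched player would be correct. The weight of $v_i$ is then less than $\kappa^{d-i+1}/(\kappa+1)$, which proves the claim. Taking $i=d$, we find that $v_d$ has weight zero, a contradiction.
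\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folds}]
With more than $Kn$ colors, a uniformly random coloring has fewer than one correct guess on average. This gives the upper bound.

For the lower bound we use the clock within cliques, a blow-up that also appears in \citet{gadouleau2015new}. Let $s=\lfloor K/2\rfloor$ and $q=\HG(K_{n,n})$, and take the colors to be $\Z_q\times\Z_s$. Left team $i$ consists of the $i$-th players of the first $s$ parts, and right team $i$ consists of the $i$-th players of the next $s$ parts. The color of a team is the first component of the sum of its members' colors. The teams follow a winning strategy on $K_{n,n}$, and each member can compute its team's guess $c$. Member $e\in\Z_s$ sees its teammates, and guesses the color that would make the team's sum equal to $(c,e)$. Some team is correct, and so one of its members is correct. Hence $\HG(G_{K,n})\ge sq$, and Theorem~\ref{thm:lower} completes the proof.
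\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Choose the maps independently and uniformly at random. On a fixed set of $L$ words, $h_j$ misses some color with probability at most $qe^{-L/q}\le1/q$. There are fewer than $q^{s_dL}\le q^n$ such sets. So, with positive probability, every set of $L$ words is mapped onto $[q]$ by some $h_j$. Such a set cannot lie in any $\Lambda(y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Choose all entries independently and uniformly from $V_i$. For $t\le\kappa^i$, a set of size $\kappa t$ has density at most $\kappa^{-(d+1-i)}$ in $V_i$. Since $q\le\kappa^d$, the probability that the sequences of some $t$ words lie in some such set is at most
\[\kappa^{ds_{i-1}t}\cdot\kappa^{(d+2)\kappa t}\cdot\kappa^{-(d+1-i)b_it}\le\kappa^{-\kappa t}.\]
The sum over $t\ge1$ is less than $1$.
\end{proof}

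\subsection{Proofs for the upper bound}

From now on, let $q$ be large and set
\[k=\big\lfloor\exp\big(\tfrac1{50}\sqrt{\log q}\big)\big\rfloor,\qquad n=kq,\qquad b=k^2+5,\qquad\eta=q/k .\]
Note that $k=q^{o(1)}$, while $k$ grows faster than any power of $\log q$. All $o(1)$ terms refer to $q\to\infty$ and are uniform over strategies and distributions. The lemmas below are stated for sufficiently large $q$.

Call the elements of $\Omega=[n]\times[q]$ \emph{symbols}, and call $j$ the \emph{coordinate} of the symbol $(j,c)$. We identify a vector $x\in[q]^n$ with the set $\{(j,x_j):j\in[n]\}$. The adversary's goal is then to find $x,y$ with
\begin{equation}\label{eqn:defeat}
x\cap f(y)=\emptyset\quad\text{and}\quad y\cap g(x)=\emptyset .
\end{equation}
The \emph{height} $\height(H)$ of $H\subseteq\Omega$ is the largest number of symbols of $H$ that share a coordinate.

A \emph{state} is a pair $(H,\beta)$ of subsets of $\Omega$ with $\height(H)\le b$ and $|\beta|\le b$. It summarizes a family of colorings of one side: $\beta$ holds the colors that are fixed in the family, and $H$ holds the guesses that the other side is likely to make on seeing it. Formally, we say that $(H,\beta)$ \emph{answers} $(H',\beta')$ \emph{under $g$} if there is a distribution $\lambda$ on $[q]^n$ such that
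\begin{equation}\label{eqn:avoid}
x\cap H'=\emptyset\ \text{ and }\ g(x)\cap\beta'=\emptyset\quad\text{for all $x$ in the support of $\lambda$},
\end{equation}
and such that, for all $S\subseteq\Omega\setminus\beta$, all $a\in[q]^n$ and all $u\ge0$,
\begin{equation}\label{eqn:regular}
\lambda\big\{S\subseteq x,\ |(g(x)\setminus H)\cap a|\ge u\big\}\le80\,e^{-u/\eta}\,(11/q)^{|S|}.
\end{equation}
Our first lemma reduces the adversary's task to a problem about states.

\begin{lemma}\label{lem:mutual}
If $(H,\beta)$ answers $(H',\beta')$ under $g$, and $(H',\beta')$ answers $(H,\beta)$ under $f$, then some $x,y$ satisfy~\eqref{eqn:defeat}.
\end{lemma}

Call a distribution on states $(H,\beta)$ \emph{admissible} if
\begin{equation}\label{eqn:admissible}
\text{$\beta$ is $(4/q)$-spread}\qquad\text{and}\qquad\max_{a\in[q]^n}\E|\beta\cap a|\le 2b/q .
\end{equation}
The second lemma says that a fresh draw from such a distribution can usually be answered.

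\begin{lemma}\label{lem:respond}
Let $g:[q]^n\to[q]^n$ be any map, let $\pi'$ be admissible, and let $U\subseteq\Omega$ have height at most $q/2$. There is a distribution $\pi$ on states $(H,\beta)$ such that $\beta$ is $(4/q)$-spread, $\beta\cap U=\emptyset$ almost surely, and a draw from $\pi$ answers an independent draw from $\pi'$ under $g$ with probability at least $3/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a strategy $(f,g)$. Write $\Pi_g(\pi,\pi')$ for the probability that a draw from $\pi$ answers an independent draw from $\pi'$ under $g$. This function is bilinear, and the admissible distributions form a nonempty compact convex set.

Fix an admissible $\pi'$. Let $\mathcal{C}$ be the compact convex set of distributions $\pi$ for which $\beta$ is $(4/q)$-spread and $\Pi_g(\pi,\pi')\ge3/4$. Given any random vector $a\in[q]^n$, the set $U=\{s\in\Omega:\Prob\{s\in a\}>2/q\}$ has height at most $q/2$. Lemma~\ref{lem:respond} then gives $\pi\in\mathcal{C}$ for which $\E|\beta\cap a|\le2b/q$ when $\beta$ and $a$ are independent. By the minimax theorem, a single $\pi\in\mathcal{C}$ satisfies this bound for every $a$, and so is admissible.

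We have shown that every admissible $\pi'$ has an admissible $\pi$ with $\Pi_g(\pi,\pi')\ge3/4$. By the minimax theorem again, one admissible $\pi_g$ works for all admissible $\pi'$. Define $\pi_f$ in the same way. Independent draws from $\pi_g$ and $\pi_f$ satisfy both hypotheses of Lemma~\ref{lem:mutual} with probability at least $1/2$, so $(f,g)$ is not winning.

Thus $\HG(K_{kq,kq})<q$. For any large $n'$, the choice $q=\lceil n'\exp(-\frac1{60}\sqrt{\log n'})\rceil$ gives $kq\ge n'$, and hence $\HG(K_{n',n'})\le q-1$, as claimed.
\end{proof}

\subsubsection{Answering a fresh state}

Lemma~\ref{lem:respond} rests on two further results. The first is the holdout inequality.

\begin{lemma}\label{lem:holdout}
Let $z_1,\dots,z_m$ be i.i.d.\ random variables on a finite probability space, and let all functions below take values in $[-1,1]$.
\begin{enumerate}
\item[(a)] For any functions $\psi_1,\dots,\psi_m$ and any event $\Ecal$ of positive probability,
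\[\frac1m\sum_{i=1}^m\big(\E[\psi_i(z_i)\mid\Ecal]-\E\psi_i(z_i)\big)\le\sqrt{\frac{2\log(1/\Prob\{\Ecal\})}{m}} .\]
\item[(b)] For any finite set $\Psi$ of functions,
\[\E\max_{\psi\in\Psi}\frac1m\sum_{i=1}^m\psi(z_i)\le\max_{\psi\in\Psi}\E\psi(z_1)+\sqrt{\frac{2\log|\Psi|}{m}} .\]
\end{enumerate}
\end{lemma}

The second lets us hide a state in a short list whose members cannot all be guessed at once. For a list $z=((H_\ell,\beta_\ell))_{\ell\in[N]}$ of states, define
\[\hit(z)=\max_{a\in[q]^n}\frac1N\sum_{\ell=1}^N\One{a\cap\beta_\ell\ne\emptyset}.\]

\begin{lemma}\label{lem:panel}
For every admissible $\pi'$, there are $N\le q^{0.999}$ and a random list $z$ of $N$ states such that each member has distribution $\pi'$ and $\E\,\hit(z)\le0.01$.
\end{lemma}

\noindent We call this random list a \emph{panel}. Its members cannot in general be independent, since so few independent sets $\beta_\ell$ may use disjoint coordinates.

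\begin{proof}[Proof of Lemma~\ref{lem:respond}]
Let $m=k^3$, and draw i.i.d.\ panels $z_1,\dots,z_m$ for $\pi'$. These form our holdout set. The union of $U$ and of all the sets $H'$ in the panels has height at most $q/2+mNb\le3q/4$. Given the panels, draw $x$ uniformly among the vectors disjoint from this union. Let $\mu$ be the joint law of $(z_1,\dots,z_m,x)$, viewed as a measure on its finite support. For every $S\subseteq\Omega$,
\begin{equation}\label{eqn:xspread}
\mu\{S\subseteq x\mid z_1,\dots,z_m\}\le(4/q)^{|S|}.
\end{equation}

\emph{Step 1: extracting a state.} Let $\Vcal$ be any event with $\mu\{\Vcal\}\ge0.01$. Consider all tuples $(I,\zeta,H,\beta,\Ecal)$, where $I\subseteq[m]$, $\zeta$ is a value of $z_I=(z_i)_{i\in I}$, $H,\beta\subseteq\Omega$, and $\Ecal$ is a nonempty event contained in $\Vcal\cap\{z_I=\zeta\}\cap\{\beta\subseteq x\}$. Choose a tuple that maximizes
\[\Phi=\log\mu\{\Ecal\mid z_I=\zeta\}+|\beta|\log\frac{q}{4e}+\frac1\eta\min_{\Ecal}|g(x)\cap H|-\height(H)-|I| .\]
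Taking $\Ecal=\Vcal$ and everything else empty shows that $\Phi\ge-5$. The first two terms sum to at most $-|\beta|$ by~\eqref{eqn:xspread}, and the third is at most $n/\eta=k^2$. Writing $\nu=\mu\{\,\cdot\mid z_I=\zeta\}$, we obtain
\begin{equation}\label{eqn:sizes}
|\beta|+\height(H)+|I|\le b\qquad\text{and}\qquad\log(1/\nu\{\Ecal\})\le2b\log q .
\end{equation}
In particular, $(H,\beta)$ is a state.

Now fix $i\notin I$, a value $z$ of $z_i$, a set $S\subseteq\Omega\setminus\beta$, a vector $a$, and $u\ge0$. We claim that
\begin{equation}\label{eqn:stable}
\nu\big\{\Ecal,\ S\subseteq x,\ |(g(x)\setminus H)\cap a|\ge u\ \big|\ z_i=z\big\}\le\nu\{\Ecal\}\,e^{2-u/\eta}\,(4e/q)^{|S|}.
\end{equation}
Indeed, if the left side is positive, intersect its event with $\{z_i=z\}$, and replace $I,H,\beta$ by $I\cup\{i\}$, $H\cup a$, $\beta\cup S$. This gives another tuple. Its third term is larger by at least $u/\eta$, and its last two terms are each smaller by at most $1$. So~\eqref{eqn:stable} follows from maximality.

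\emph{Step 2: the holdout argument.} For $i\notin I$, call a member $(H',\beta')$ of a panel value $z$ \emph{$i$-good} if
\[\nu\{\Ecal,\ g(x)\cap\beta'=\emptyset\mid z_i=z\}\ge0.1\,\nu\{\Ecal\}.\]
In this case $(H,\beta)$ answers $(H',\beta')$. To see this, let $\lambda$ be the law of $x$ given $\Ecal$, $z_i=z$ and $g(x)\cap\beta'=\emptyset$. Then~\eqref{eqn:avoid} holds by construction, and~\eqref{eqn:regular} follows from~\eqref{eqn:stable}, since $10e^2\le80$ and $4e\le11$.

Let $\phi_i(z)$ be the fraction of members of $z$ that are not $i$-good. Under $\nu\{\,\cdot\mid\Ecal\}$, pick a uniformly random member $(H',\beta')$ of $z_i$. The probability that $g(x)$ meets $\beta'$ is at most $\E_\nu[\hit(z_i)\mid\Ecal]$. The probability that the member is not $i$-good and $g(x)$ misses $\beta'$ is at most $0.1$, as we see by averaging the reverse of the last display over $z$ and over the member. Hence $\psi_i=\hit-\phi_i$ satisfies
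\[\E_\nu[\psi_i(z_i)\mid\Ecal]\ge-0.1 .\]
Under $\nu$, the variables $(z_i)_{i\notin I}$ are still i.i.d.\ panels. By Lemma~\ref{lem:holdout}(a) and~\eqref{eqn:sizes}, some $i\notin I$ satisfies
\[\E\phi_i(z_i)\le\E\,\hit(z_i)+0.1+\sqrt{\frac{4b\log q}{k^3-b}}\le0.12 .\]
Every member of a panel has law $\pi'$. So $(H,\beta)$ answers a fresh draw from $\pi'$ with probability at least $0.88$.

\emph{Step 3: defining $\pi$.} Start with $\Vcal$ equal to the whole space. Apply Step 1, assign the state $(H,\beta)$ to all outcomes in $\Ecal$, and remove $\Ecal$ from $\Vcal$. Repeat until $\mu\{\Vcal\}<0.01$, and assign $(\emptyset,\emptyset)$ to the remaining outcomes. Let $\pi$ be the law of the assigned state under $\mu$. Since $\beta\subseteq x$ always holds, $\beta$ is $(4/q)$-spread and disjoint from $U$. The probability of answering is at least $0.99\cdot0.88>3/4$.
\end{proof}

\subsubsection{Constructing a panel}

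\begin{proof}[Proof of Lemma~\ref{lem:panel}]
Let $(H,\beta)\sim\pi'$, and set
\[r=q^{1/6},\qquad\rho=q^{-1/100},\qquad D=\lfloor\log_2b\rfloor+1\le3\log k,\qquad\xi=\frac{2bD}{r\rho}\le q^{-3/20}.\]
We will split $\beta$ into $D+1$ layers, and then sample the panel on a tree so that each layer is confined to few coordinates.

\emph{Step 1: cores.} We use a standard partition into spread pieces, as in \citet{goos2020query}. Let $A$ be a random subset of a finite set, and let $\Vcal$ initially be its support. Choose an inclusion-maximal set $C$ with $\Prob\{C\subseteq A\mid A\in\Vcal\}\ge r^{-|C|}$. The members of $\Vcal$ that contain $C$ form a \emph{part} with \emph{core} $C$. Remove this part from $\Vcal$ and repeat. By maximality, $A\setminus C$ is $(1/r)$-spread conditional on the part. The parts removed after $\Prob\{A\in\Vcal\}$ drops below $1/k$ have total probability less than $1/k$. Every other part has probability at least $r^{-|C|}/k$.

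For $A\subseteq\Omega$, let $\widetilde A\subseteq\Omega\cup[n]$ consist of the symbols of $A$ together with their coordinates. Put $A_0=\beta$. For $t=0,\dots,D-1$, apply the partition to the law of $\widetilde A_t$. Let $F_t$ be the part containing $\widetilde A_t$, let $C_t$ be its core, and define
\[A_{t+1}=C_t\cap\Omega,\qquad W_t=\widetilde A_t\setminus C_t .\]
With $F_{-1}=(H,\beta)$, the variables $F_t$ and $W_t$ are functions of $F_{t-1}$.

The sets $A_t$ shrink quickly. A part $F_t$ has probability at most $(4/q)^{|A_{t+1}|}$, because it forces $\beta$ to contain the symbols of its core. Also $|C_t|\le2|A_t|$. So, except with probability $1/k$,
\[(q/4)^{|A_{t+1}|}\le kr^{|C_t|}\le kq^{|A_t|/3}.\]
Since $k\le q^{1/6}/2$ and $A_{t+1}\subseteq A_t$, this implies $|A_{t+1}|\le|A_t|/2$. Therefore
\begin{equation}\label{eqn:empty}
\Prob\{A_D\ne\emptyset\}\le D/k .
\end{equation}

Let $W_{\le t}=W_0\cup\dots\cup W_t$, which has at most $2b$ elements. Put $J_t=W_{\le t}\cap[n]$ and $J=J_{D-1}$, and define the layers
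\[B_t=\{(j,c)\in W_t:j\in C_t\}\quad(0\le t<D),\qquad B_*=\{(j,c)\in\beta:j\in J\}.\]
If $A_D=\emptyset$, these cover $\beta$. Indeed, a symbol of $A_t\setminus A_{t+1}$ lies in $W_t$, and its coordinate lies either in $C_t$ or in $W_t$.

\emph{Step 2: an overlap bound.} Conditioning successively on $F_0,F_1,\dots,F_t$ gives
\[\Prob\{S_0\subseteq W_0,\dots,S_t\subseteq W_t\mid F_t\}\le r^{-|S_0|-\dots-|S_t|}.\]
Summing over the ways to split a set into $S_0,\dots,S_t$, we see that $W_{\le t}$ is $(D/r)$-spread given $F_t$. For a fixed set $W'$ of size at most $2b$ and an integer $v\ge1$, summing over the subsets of $W'$ now gives
\begin{equation}\label{eqn:overlap}
\E\Big[\rho^{-|W_{\le t}\cap W'|}\One{|W_{\le t}\cap W'|\ge v}\ \Big|\ F_t\Big]\le\sum_{i\ge v}\xi^i\le2\xi^v .
\end{equation}

\emph{Step 3: hiding $J$ in a random set.} Let $R^0$ be an independent $\rho$-random subset of $[n]$, and let $R=J\cup R^0$. We show that each layer remains hard to guess when $R$ is revealed. Define
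\[\Delta_t=\E\max_a\Prob\{a\cap B_t\ne\emptyset\mid F_t,R\},\qquad\Delta_*=\E\max_a\Prob\{a\cap B_*\ne\emptyset\mid R\}.\]
We use a planted second moment calculation, in the style of \citet{mossel2022second}. Let $X\subseteq\Omega$ and $Y\subseteq[n]$ be random sets with $(X,Y)$ independent of $R^0$, and let $(X',Y')$ be an independent copy of $(X,Y)$. For any $\Omega_0\subseteq\Omega$,
\begin{equation}\label{eqn:planted}
\E\max_{s\in\Omega_0}\Prob\{s\in X\mid Y\cup R^0\}\le\Big(\sum_{s\in\Omega_0}\E\big[\One{s\in X\cap X'}\,\rho^{-|Y\cap Y'|}\big]\Big)^{1/2}.
\end{equation}
To verify this, put $M_s(V)=\E[\One{s\in X,\ Y\subseteq V}\rho^{-|Y|}]$ for $V\subseteq[n]$. Then $\Prob\{s\in X,\ Y\cup R^0=V\}=\Prob\{R^0=V\}M_s(V)$. So the left side of~\eqref{eqn:planted} equals $\E\max_sM_s(R^0)\le(\sum_s\E[M_s(R^0)^2])^{1/2}$, and expanding the square gives the right side.

For $\Delta_t$, we work conditionally on $F_t$. The core $C_t$ contains at most $b$ coordinates, and $R$ is a function of $J_t\cup R^0$, because $W_{t+1},\dots,W_{D-1}$ are fixed. By Jensen's inequality,
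\[\Delta_t\le b\,\E\max_{s\in\Omega}\Prob\{s\in W_t\mid F_t,\ J_t\cup R^0\}.\]
Apply~\eqref{eqn:planted} with $X=W_t\cap\Omega$, $Y=J_t$ and $\Omega_0=\Omega$. Since $\rho\le1/2$,
\[|X\cap X'|\,\rho^{-|Y\cap Y'|}\le\rho^{-|W_{\le t}\cap W'_{\le t}|}\One{|W_{\le t}\cap W'_{\le t}|\ge1}.\]
So~\eqref{eqn:overlap} gives
\begin{equation}\label{eqn:Deltat}
\Delta_t\le b\sqrt{2\xi}.
\end{equation}

For $\Delta_*$, write $p_s=\Prob\{s\in\beta\}$, $\sigma_j=\sum_cp_{(j,c)}$ and $\tau_j=\max_cp_{(j,c)}$. Then $\sum_j\sigma_j\le b$, and $\sum_j\tau_j\le2b/q$ by~\eqref{eqn:admissible}. Take $X=\beta$ and $Y=J$. We split according to whether $|W_{\le D-1}\cap W'_{\le D-1}|\le6$, and otherwise condition on the primed copy and use~\eqref{eqn:overlap}. This gives
\[\E\big[\One{s\in X\cap X'}\,\rho^{-|Y\cap Y'|}\big]\le p_s^2\rho^{-6}+2p_s\xi^7 .\]
Applying~\eqref{eqn:planted} with $\Omega_0=\{j\}\times[q]$ for each $j$, and then the Cauchy--Schwarz inequality,
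\begin{equation}\label{eqn:Deltastar}
\Delta_*\le\sum_{j=1}^n\big(\sigma_j\tau_j\rho^{-6}+2\sigma_j\xi^7\big)^{1/2}\le\rho^{-3}\sqrt{2b^2/q}+\sqrt{2nb\,\xi^7}=o(1),
\end{equation}
where the last step uses $n=q^{1+o(1)}$ and $\xi^7\le q^{-1.05}$.

\emph{Step 4: sampling on a tree.} Let $N_0=\lceil q^{0.995}\rceil$ and $N_1=k^3$. The root carries a draw of $R$. It has $N_0$ children, which carry independent draws of $F_{D-1}$ given $R$. For $t\ge0$, a vertex that carries a value of $F_t$ has $N_1$ children, which carry independent draws of $F_{t-1}$ given $(R,F_t)$. The leaves carry values of $F_{-1}$, that is, states, and they form the panel $z$. Since $F_t$ is a function of $F_{t-1}$, the values along each path from the root to a leaf have the joint law of $(R,F_{D-1},\dots,F_{-1})$. In particular, each leaf has law $\pi'$. The number of leaves is
\[N=N_0N_1^D\le2q^{0.995}\exp(9\log^2k)\le2q^{0.9986}\le q^{0.999}.\]

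Consider a vertex that carries $F_t$, and the fraction of the leaves below it whose layer $B_t$ meets a vector $a$. Given $(R,F_t)$, this is an average of $N_1$ i.i.d.\ variables in $[0,1]$ with mean $\Prob\{a\cap B_t\ne\emptyset\mid F_t,R\}$. It depends on $a$ only through the at most $b$ coordinates in $C_t$. By Lemma~\ref{lem:holdout}(b), its expected maximum over $a$ is at most $\Delta_t+\sqrt{2b\log q/N_1}$.

In the same way, the fraction of all leaves whose layer $B_*$ meets $a$ is an average of $N_0$ variables that are i.i.d.\ given $R$. It depends on $a$ only through the coordinates in $R$, and $\E|R|\le\rho n+b$. Adding the contributions of all the layers and using~\eqref{eqn:empty},
\[\E\,\hit(z)\le\frac Dk+\sum_{t=0}^{D-1}\Bigg(\Delta_t+\sqrt{\frac{2b\log q}{N_1}}\Bigg)+\Delta_*+\sqrt{\frac{2(\rho n+b)\log q}{N_0}} .\]
By~\eqref{eqn:Deltat} and~\eqref{eqn:Deltastar}, the right side is $o(1)$.
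\end{proof}

\subsubsection{The remaining lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:mutual}]
Let $p=(\log q)^2/q$, and let $\Sigma$ and $T$ be independent $p$-random subsets of $\Omega$. Let $\lambda$ satisfy~\eqref{eqn:avoid} and~\eqref{eqn:regular}, and write $\bar g(x)=g(x)\setminus H$. We will show that, with probability at least $0.8$, some $x$ in the support of $\lambda$ satisfies
\begin{equation}\label{eqn:xgoal}
x\subseteq\Sigma\cup\beta\qquad\text{and}\qquad\bar g(x)\cap T=\emptyset .
\end{equation}
By symmetry, with probability at least $0.8$, some $y$ in the support of the corresponding distribution for $f$ satisfies $y\subseteq T\cup\beta'$ and $(f(y)\setminus H')\cap\Sigma=\emptyset$. Fix an outcome for which both exist. Suppose that $s\in y\cap g(x)$. Since $g(x)\cap\beta'=\emptyset$, we have $s\in T$. Since $y\cap H=\emptyset$, we have $s\in\bar g(x)$. This contradicts~\eqref{eqn:xgoal}. So $y\cap g(x)=\emptyset$, and in the same way $x\cap f(y)=\emptyset$.

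To find $x$, we show that the second condition in~\eqref{eqn:xgoal} usually leaves a spread distribution. Define
\[w_T(x)=\frac{\One{\bar g(x)\cap T=\emptyset}}{(1-p)^{|\bar g(x)|}},\qquad Z_S=\E_{x\sim\lambda}\big[w_T(x)\One{S\subseteq x}\big]\quad(S\subseteq\Omega\setminus\beta).\]
Then $\E Z_\emptyset=1$. Since $(1-p)^{-1}\le e^{2p}$, for any $x^1,\dots,x^t$ we have
\begin{equation}\label{eqn:product}
\E_T\prod_{\ell=1}^tw_T(x^\ell)\le\exp\Big(2p\sum_{\ell'<\ell}|\bar g(x^\ell)\cap g(x^{\ell'})|\Big).
\end{equation}
For any $a\in[q]^n$ and $0\le\theta\le1/(2\eta)$, integrating the tail bound~\eqref{eqn:regular} gives
\begin{equation}\label{eqn:mgf}
\E_{x\sim\lambda}\big[\One{S\subseteq x}\,e^{\theta|\bar g(x)\cap a|}\big]\le\lambda\{S\subseteq x\}+160\,\theta\eta\,(11/q)^{|S|}\le160\,(11/q)^{|S|}.
\end{equation}
With $S=\emptyset$ and $\theta=2p$, these bounds show that $\E Z_\emptyset^2\le1+320p\eta=1+o(1)$. So $Z_\emptyset\ge1/2$ with probability $1-o(1)$.

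Next let $t=\lceil2\log_2(nq)\rceil$, so that $2pt\eta=o(1)$. Expand $Z_S^t$ using independent $x^1,\dots,x^t\sim\lambda$, and apply~\eqref{eqn:product}. By convexity, for each $\ell\ge2$,
\[\exp\Big(2p\sum_{\ell'<\ell}|\bar g(x^\ell)\cap g(x^{\ell'})|\Big)\le\frac1{\ell-1}\sum_{\ell'<\ell}\exp\big(2pt\,|\bar g(x^\ell)\cap g(x^{\ell'})|\big).\]
Integrating out $x^t,x^{t-1},\dots,x^1$ in turn with~\eqref{eqn:mgf}, we get $\E Z_S^t\le(160(11/q)^{|S|})^t$. By Markov's inequality,
\[\Prob\big\{Z_S>160(22/q)^{|S|}\big\}\le2^{-t|S|}\le(nq)^{-2|S|},\]
and the sum of these probabilities over all nonempty $S$ is $o(1)$.

Consequently, with probability $1-o(1)$ over $T$, the set $x\setminus\beta$ is $(7040/q)$-spread when $x$ is drawn from the distribution $\lambda(x)w_T(x)/Z_\emptyset$. For such $T$, Theorem~\ref{thm:spread} applies to the independent set $\Sigma$, since $p\ge7040\,C\log n/q$ for large $q$. It gives an $x$ satisfying~\eqref{eqn:xgoal} with probability at least $0.9$. This completes the proof.
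\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holdout}]
For (a), let $Y=\sum_i(\psi_i(z_i)-\E\psi_i(z_i))$. Hoeffding's lemma gives $\E e^{\theta Y}\le e^{m\theta^2/2}$ for $\theta>0$. By Jensen's inequality,
\[\exp\big(\theta\,\E[Y\mid\Ecal]\big)\le\E[e^{\theta Y}\mid\Ecal]\le e^{m\theta^2/2}/\Prob\{\Ecal\}.\]
For (b), the centered sums $Y_\psi$ similarly satisfy
\[\exp\big(\theta\,\E\max_\psi Y_\psi\big)\le\sum_\psi\E e^{\theta Y_\psi}\le|\Psi|\,e^{m\theta^2/2}.\]
Taking logarithms and optimizing over $\theta$ proves both claims.
\end{proof}

\section{Conclusion}

We have shown that the hat guessing number of $K_{n,n}$ is $n\exp(-\Theta(\sqrt{\log n}))$. In the language of cross-validation, two folds can coordinate their held-out predictions nearly as well as leave-one-out models can, but they lose a factor that exceeds every power of $\log n$. The lower bound comes from an adaptive choice of which colors to convey. The upper bound comes from a holdout argument that applies to arbitrary strategies. Our proofs do not determine the constant in front of $\sqrt{\log n}$.

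\subsection{The role of the number of folds}

Theorem~\ref{thm:folds} gives the correct exponent of $n$ for every number of folds, but our sublinear upper bound is specific to $K=2$. Lemma~\ref{lem:mutual} uses the fact that the guesses of each fold depend on just one other fold. We do not know whether $\HG(G_{K,n})=o(n)$ for every fixed $K\ge3$, or how fast $K$ must grow before a constant multiple of $Kn$ colors can be handled.

\end{document}
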